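\documentclass[a4paper,11pt,fleqn]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dW}{\delta\mathcal{W}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rm}{\mathcal{R}}
\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newenvironment{bfproof}[1][\proofname]
 {\begin{proof}[\normalfont\bfseries #1]}{\end{proof}}

\title{A Direct Approach to the\\ Conformal Willmore Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

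\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Palmurella and Rivi\`ere on weak conformal Willmore flows with small energy. The proof rests on Wente's inequality, linear elliptic theory and short-time existence for smooth data. It does not use the long-time theory of Kuwert and Sch\"atzle, and it gives uniqueness for nonsmooth data as well. The flow converges to the standard embedding up to a dilation and a translation. We show that this qualification, which is missing from the original statement, cannot be dropped.
\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

\textsc{Palmurella} and \textsc{Rivi\`ere} \cite{PR} introduced a class of weak solutions of the Willmore flow and solved the Cauchy problem in it for data of small energy. The purpose of this paper is to obtain their theorem from a few estimates on the round sphere. We first describe the setting.

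\paragraph{The Willmore Energy}
Let $I$ be the standard embedding of $S^2$ in $\R^3$. Derivatives, norms and integrals refer to the round metric $g_{S^2}$ unless another one is indicated, and $\bar f$ is the mean value of $f$. An immersion $\Phi:S^2\to\R^3$ has a metric $g$, a Gauss map $N$, a second fundamental form $A$ with tracefree part $A^\circ$, and a mean curvature $H=hN=\frac12\Delta_g\Phi$. For $\Phi=I$ we have $N=I$ and $h=-1$. The \emph{Willmore energy} and its $L^2$-gradient are
\begin{equation}\label{eq:W}
\W_0=\frac12\int|A^\circ|_g^2\,d\sigma_g=\int h^2\,d\sigma_g-4\pi,
\qquad
\dW=\big(\Delta_gh+|A^\circ|_g^2\,h\big)N.
\end{equation}
If $\Phi$ is conformal, $g=\e^{2\lambda}g_{S^2}$, the divergence form of \textsc{Rivi\`ere} \cite{Riv} reads
\begin{equation}\label{eq:div}
\e^{2\lambda}\dW=\divop\big(\nabla H-2h\nabla N-h^2\nabla\Phi\big),
\qquad \Delta\Phi=2\e^{2\lambda}H .
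\end{equation}
This defines $\e^{2\lambda}\dW$ as a distribution for every conformal $\Phi\in W^{2,2}$ with $\lambda\in L^\infty$.

\paragraph{The Flow and its Gauge}
The gradient flow of $\W_0$ was first studied by \textsc{Simonett} \cite{Sim} and by \textsc{Kuwert} and \textsc{Sch\"atzle} \cite{KS1,KS2}. The latter proved that smooth surfaces of small energy flow to round spheres, and \textsc{Kuwert} and \textsc{Scheuer} \cite{KSch} estimated the position of the limit. In \cite{PR} one considers
\begin{equation}\label{eq:flow}
\partial_t\Phi=-\dW+d\Phi(U)\quad\text{in }(0,T)\times S^2,
\qquad \Phi(0)=\Phi_0,
\end{equation}
where the vector field $U$ keeps $\Phi(t)$ conformal and \emph{well-balanced}. The second condition means
\begin{equation}\label{eq:bal}
\int I\,d\sigma_g=0,\qquad \int\Phi\times I=0 .
\end{equation}
Let $\K U$ be the tracefree part of the Lie derivative $\mathcal L_Ug_{S^2}$. Conformality forces
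\begin{equation}\label{eq:conf}
\K U=-2\e^{-2\lambda}\langle A^\circ,\dW\rangle,
\end{equation}
which is the $\bar\partial$-equation of \cite[Lemma 1.1]{PR} in real notation.

\paragraph{Weak Data and Weak Flows}
The next two definitions are those of \cite{PR}. Fix any constant $C_*>0$.

\begin{definition}
The set $\mathscr D^\varepsilon$ consists of the smooth, conformal, well-balanced immersions with $\W_0\le\varepsilon$, area $4\pi$, $\int\Phi\,d\sigma_g=0$ and
\begin{equation}\label{eq:data}
\|\Phi-I-\bar\Phi\|_{W^{2,2}}+\|\e^\lambda-1\|_{L^\infty}\le C_*\sqrt{\W_0(\Phi)} .
\end{equation}
Its weak $W^{2,2}$-closure is denoted by $\mathscr W^\varepsilon$.
\end{definition}

For suitable $C_*$, every surface of small energy has such a parametrization after a dilation and a translation; see \textsc{De Lellis} and \textsc{M\"uller} \cite{DM1,DM2} and \cite[Proposition 1.5]{PR}. This shows how large the class is, but it plays no role in our proofs.

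\begin{definition}\label{def:class}
A locally integrable map $\Phi:(0,T)\times S^2\to\R^3$ belongs to $\mathscr W^{\varepsilon,\delta}_{[0,T)}$ if $\Phi(t)$ is, for a.e.\ $t$, a conformal and well-balanced $W^{2,2}$ Lipschitz immersion with
\[
\|\Phi-I-\bar\Phi\|_{L^\infty_tW^{2,2}_x}+\|\e^\lambda-1\|_{L^\infty_{t,x}}\le\delta,
\qquad \W_0(\Phi(t))\le\varepsilon,
\]
and if $\dW\in L^2((0,\tau)\times S^2)$ for all $\tau<T$. It is a \emph{weak solution} if the equation in \eqref{eq:flow} holds in distributions for some locally integrable $U$.\footnote{In \cite[Definition 1.8]{PR} the time derivative is moved onto the test function against the measure $d\sigma_g$, without the term coming from $\partial_td\sigma_g$. We regard this as a misprint, since the proofs there use the equation in the present sense.} The initial datum is understood as a trace.
\end{definition}

We shall prove the following.

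\begin{theorem}\label{thm:main}
There is $\delta_0>0$ such that for each $\delta\in(0,\delta_0]$ there is $\varepsilon_0>0$ with the following property. Let $\varepsilon\le\varepsilon_0$ and $\Phi_0\in\mathscr W^\varepsilon$.
\begin{enumerate}[label=(\roman*)]
\item The problem \eqref{eq:flow}, \eqref{eq:conf} has a weak solution $\Phi\in\mathscr W^{\varepsilon,\delta}_{[0,\infty)}\cap C([0,\infty),W^{1,2})$. It is smooth for $t>0$, and up to $t=0$ if $\Phi_0$ is smooth.
\item For any $\varepsilon'$ and $T$, every weak solution in $\mathscr W^{\varepsilon',\delta_0}_{[0,T)}$ with datum $\Phi_0$ coincides with $\Phi$.
\item As $t\to\infty$, $\Phi(t)$ converges exponentially in every $C^k$ to $rI+z$, where $r>0$, $z\in\R^3$ and $|r-1|+|z|\le C\sqrt\varepsilon$. Thus $\Phi(t)$, normalized to area $4\pi$ and barycenter $0$, converges smoothly to $I$.
\end{enumerate}
\end{theorem}

There are two differences from \cite[Theorem 1.9]{PR}. First, uniqueness is proved there for smooth data and left open otherwise. Second, the limit is stated there to be $I$ itself, without normalization. That assertion fails for every datum except the trivial one.

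\begin{proposition}\label{prop:radius}
In Theorem \ref{thm:main}, if $\varepsilon_0$ is small enough, then $r<1$ unless $\Phi_0=I$.
\end{proposition}

The discrepancy comes from the last step of the proof for smooth data in \cite{PR}. The area and barycenter estimates of \cite{KSch} are used there with the energy at time $t$ on the right-hand side, whereas they hold with the initial energy. Proposition \ref{prop:radius} is proved in Appendix \ref{app} and is not needed for the theorem.

\paragraph{Comparison with Earlier Proofs}
In \cite{PR}, global existence and convergence are imported from \cite{KS1,KS2,KSch}, and the flow is put in the gauge by means of quasiconformal maps and \cite{DM1,DM2}. Weak solutions are handled by an $\varepsilon$-regularity theorem, based on moving frames, Lorentz spaces and a system for six potentials, followed by a parabolic bootstrap. We know of no other proof. The sequel \cite{PR2} bounds the existence time from below for smooth data of any genus, and \cite{LMR} surveys the field.

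The present proof needs none of these results. It has four steps.
\begin{enumerate}[label=(\alph*)]
\item The Laplacian of $\e^{2\lambda}$ is a sum of Jacobians of the components of $d\Phi$. Wente's inequality therefore controls the conformal factor without a choice of frame.
\item One quaternionic identity, together with the inequalities of H\"older and Sobolev, shows that $\dW\in L^2$ implies $\Phi\in W^{4,2}$.
\item Expanding around $I$ gives $\|\Phi-rI-z\|_{W^{4,2}}\le C\|\dW\|_{L^2}$ for suitable $r,z$. The estimate has no additive constant, so it bounds the length of the trajectory. This keeps the flow near $I$ and makes it converge.
\item An energy estimate for $\Delta^k\Phi$ gives smoothness and global existence. An energy estimate for the difference of two solutions gives uniqueness and the passage to weak data.
\end{enumerate}

\paragraph{Sources of the Method}
From \cite{PR} we keep the use of elliptic estimates on time slices and the idea of controlling $U$ by differentiating \eqref{eq:bal}. The identity behind (a) is the classical one for the very weak Hessian determinant, see \cite{LP}. Bounds on conformal factors by compensation go back to \textsc{M\"uller} and \textsc{\v Sver\'ak} \cite{MS} and \textsc{H\'elein} \cite{Hel}. The identity in (b) combines the conservation laws of \cite{Riv} in the formalism of \textsc{Kamberov}, \textsc{Pedit} and \textsc{Pinkall} \cite{KPP}; see \cite{BPP,OS} for quaternionic treatments of the Willmore functional. Inverting a small perturbation in two $L^p$ spaces at once is familiar from the Beltrami equation \cite{AIM}. The length bound in (c) is the argument of \textsc{\L ojasiewicz} and \textsc{Simon} \cite{LS}, and for smooth surfaces the inequality $\W_0\le C\|\dW\|_{L^2}^2$ also follows from \cite{KS1}. The uniqueness proof follows the pattern of \textsc{Struwe}'s \cite{Str} for the harmonic map flow.

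\section{Preliminaries}

Besides linear elliptic theory and Sobolev spaces, the proof of Theorem \ref{thm:main} uses three classical results.

\begin{theorem}[\cite{Wen,BC}]\label{thm:wente}
Let $B\subset\R^2$ be a disk and $a,b\in W^{1,2}(B)$. The solution of $\Delta\phi=a_xb_y-a_yb_x$ with zero boundary values satisfies $\|\phi\|_{L^\infty}\le C\|\nabla a\|_{L^2}\|\nabla b\|_{L^2}$.
\end{theorem}

\begin{theorem}[see \cite{Sim,KS2,MM}]\label{thm:short}
Every smooth immersion $S^2\to\R^3$ is the initial value of a smooth family of immersions solving $\partial_t\Phi=-\dW$ on some interval $[0,T)$.
\end{theorem}

\begin{theorem}[Riemann--Roch]\label{thm:RR}
For any smooth metric $g$ on $S^2$, the operator $U\mapsto(\mathcal L_Ug)^\circ$ from vector fields to tracefree symmetric $2$-tensors is elliptic and onto. For $g=g_{S^2}$ its kernel is the Lie algebra of the M\"obius group $\Aut(S^2)$, given by $dI(U)=a\times I+b-\langle b,I\rangle I$ with $a,b\in\R^3$.
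\end{theorem}

We use the norm $\|f\|_s=\|(1-\Delta)^{s/2}f\|_{L^2}$ on $W^{s,2}(S^2)$, and regard tensors as vector-valued functions through $TS^2\subset S^2\times\R^3$. The function $s\mapsto\|f\|_s$ is nondecreasing and log-convex; we refer to the latter property as \emph{interpolation}. The inequalities of Sobolev and Agmon are
\begin{equation}\label{eq:sob}
\|f\|_{L^p}\le C_p\|f\|_{1-2/p}\ \ (2\le p<\infty),\quad
\|f\|_{1/2}\le C\|f\|_{W^{1,4/3}},\quad
\|f\|_{L^\infty}^2\le C\|f\|_0\|f\|_2 .
\end{equation}

\begin{lemma}\label{lem:prod}
If $q\ge2$, $j_i\ge1$ and $j_1+\dots+j_q\le n$, then
\[
\big\|\,|\nabla^{j_1}P|\cdots|\nabla^{j_q}P|\,\big\|_{L^2}
\le C_n\|P\|_1^{q-2}\|P\|_{3/2}\|P\|_{n-1/2}
\le C_n\|P\|_1^{q-1}\|P\|_n .
\]
\end{lemma}

\begin{bfproof}
Estimating each factor in $L^{2q}$ gives $C\prod\|P\|_{s_i}$, where $s_i=j_i+1-1/q\ge3/2$ and $\sum s_i\le n+q-1$. By log-convexity, the product does not decrease when two indices move apart with fixed sum. Lower $q-2$ indices to $1$ and one to $3/2$, raising the largest index accordingly. Then lower $3/2$ to $1$ in the same way.
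\end{bfproof}

\section{Consequences of the Gauge Conditions}

Let $\M_\delta$ be the set of maps $\Phi\in W^{2,2}(S^2,\R^3)$ that satisfy $g=\frac12|d\Phi|^2g_{S^2}$, \eqref{eq:bal} and
\[
\|\Phi-I-\bar\Phi\|_2\le\delta .
\]
Until the proof of Theorem \ref{thm:main}, $\delta$ is a small number, which will be decreased finitely many times. The positive constants $c,C$ depend neither on $\delta$ nor on the maps considered.

\begin{lemma}\label{lem:factor}
Every $\Phi\in\M_\delta$ satisfies $\|\e^{2\lambda}-1\|_{L^\infty}\le C\delta$, where $\e^{2\lambda}=\frac12|d\Phi|^2$.
\end{lemma}

\begin{bfproof}
In a stereographic chart $(x,y)\in B_2$ we have, for smooth maps and hence for $W^{2,2}$ maps,
\[
\partial_y^2|\Phi_x|^2+\partial_x^2|\Phi_y|^2-2\partial_x\partial_y\langle\Phi_x,\Phi_y\rangle
=-2\sum_{i=1}^3\det\nabla^2\Phi^i .
\]
By conformality the left-hand side is $\Delta|\Phi_x|^2$. Subtract the same identity for $I$, and put $v=\Phi-I$ and $E=|\Phi_x|^2-|I_x|^2$. Then $-\frac12\Delta E$ is the sum of the Jacobians of the pairs $(v^i_x,\Phi^i_y)$ and $(I^i_x,v^i_y)$. By Theorem \ref{thm:wente}, $E$ differs from a harmonic function by at most $C\delta$. Since $\|E\|_{L^1(B_2)}\le C\delta$, the mean value property gives $|E|\le C\delta$ on $\overline{B_1}$. Two such disks cover $S^2$.
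\end{bfproof}

Thus $d\Phi$ takes values in a fixed compact set of injective linear maps. We may therefore write $N$, $g^{-1}$ and the powers of $\e^\lambda$ as $F(\cdot,d\Phi)$, with $F$ smooth and compactly supported. Let $\Rm_n$ denote any fixed finite sum of contractions
\[
F(\cdot,d\Phi)*\nabla^{j_1}d\Phi*\dots*\nabla^{j_q}d\Phi,
\qquad q\ge0,\quad 1\le j_i<n,\quad \textstyle\sum j_i\le n .
\]
Then $\nabla\Rm_n=\Rm_{n+1}$, and for $\Phi\in\M_\delta\cap W^{4,2}$ formula \eqref{eq:div} becomes
\begin{equation}\label{eq:struct}
\dW=a\,\Delta^2\Phi+\Rm_3,\qquad a=\tfrac12\e^{-4\lambda}\in[\tfrac14,1].
\end{equation}

The next lemma will prevent the flow from leaving $\M_\delta$.

\begin{lemma}\label{lem:trap}
Every smooth $\Phi\in\M_\delta$ satisfies $\|\Phi-I-\bar\Phi\|_2^2\le C\big(\W_0(\Phi)+\|\Phi-I\|_{L^1}^{1/4}\big)$.
\end{lemma}

\begin{bfproof}
Let $v=\Phi-I-\bar\Phi$. Inserting $\Delta\Phi=\Delta v-2I$ in $\int\e^{-2\lambda}|\Delta\Phi|^2=4\W_0+16\pi$ gives
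\[
\frac14\int\e^{-2\lambda}|\Delta v|^2
=\W_0+\int(1-\e^{-2\lambda})\big(1-\langle I,\Delta v\rangle\big)-\int\langle dI,dv\rangle
\le\W_0+C\|dv\|_{L^2},
\]
because $|1-\e^{-2\lambda}|\le C|dv|$. Moreover $\|dv\|_{L^2}^2\le\|v\|_{L^2}\|\Delta v\|_{L^2}\le C\|v\|_{L^1}^{1/2}$, since $\|v\|_{L^\infty}\le C$. Finally $\|v\|_{L^1}\le2\|\Phi-I\|_{L^1}$.
\end{bfproof}

Tangential variations of the gauge conditions are described by the operator
\[
\Lambda_\Phi U=\Big(\K U,\ \int\e^{2\lambda}dI(U),\ \int d\Phi(U)\times I\Big).
\]
For $\Phi,\Psi\in\M_\delta$, the difference $\Lambda_\Phi-\Lambda_\Psi$ takes values in $\{0\}\times\R^6$, and
\begin{equation}\label{eq:Ldiff}
|(\Lambda_\Phi-\Lambda_\Psi)U|\le C\|d\Phi-d\Psi\|_{L^4}\|U\|_{L^{4/3}} .
\end{equation}

\begin{lemma}\label{lem:gauge}
Let $\Phi\in\M_\delta$, $p\in\{4/3,2\}$, and let $k\ge-1$ be an integer. Then $\Lambda_\Phi:W^{k+1,p}\to W^{k,p}\times\R^6$ is an isomorphism, and its inverse has norm at most $C_k$.
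\end{lemma}

\begin{bfproof}
On the kernel of $\K$, in the notation of Theorem \ref{thm:RR}, we have $\Lambda_IU=\frac{8\pi}3(0,b,-a)$. Hence the claim holds for $\Phi=I$. By \eqref{eq:Ldiff} and a Neumann series it holds for all $\Phi\in\M_\delta$ when $(k,p)=(-1,4/3)$. The other cases follow, with the same $\delta$, from
$\|U\|_{W^{k+1,p}}\le C_k\|\Lambda_IU\|\le C_k\big(\|\Lambda_\Phi U\|+\|U\|_{L^{4/3}}\big)$.
\end{bfproof}

Write $D=D_\Phi=\|\dW\|_{L^2}$. When $D<\infty$ we define a vector field $U_\Phi$ by
\begin{equation}\label{eq:U}
\Lambda_\Phi U_\Phi
=\Big(-2\e^{-2\lambda}\langle A^\circ,\dW\rangle,\ \int I\langle\Delta\Phi,\dW\rangle,\ \int\dW\times I\Big)
=:\Pi(b_\Phi\,\dW).
\end{equation}
Here $\Pi$ integrates the last six components, and the matrix $b_\Phi$ has the form $F_0+F_1(\cdot,d\Phi)*\nabla^2\Phi$ with $F_0$ smooth on $S^2$. Since $L^1\subset W^{-1,4/3}$, Lemma \ref{lem:gauge} and \eqref{eq:sob} give
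\begin{equation}\label{eq:Uest}
\|U_\Phi\|_{L^{4/3}}\le CD,\qquad
\|U_\Phi\|_{1/2}\le C\|b_\Phi\|_{L^4}D\le C\|d\Phi\|_{3/2}\,D .
\end{equation}

\section{The Elliptic Estimate}

The goal of this section is the following result.

\begin{theorem}\label{thm:ell}
Let $\Phi\in\M_\delta$ have $\dW\in L^2$. Then $\Phi\in W^{4,2}$, and there are $r\in[\frac12,2]$ and $z\in\R^3$ with $\|\Phi-rI-z\|_4\le CD$. Moreover
\begin{equation}\label{eq:ell}
\|d\Phi\|_3\le C(1+D),\qquad \W_0(\Phi)\le CD^2 .
\end{equation}
\end{theorem}

\subsection{Qualitative Part}

\begin{proposition}\label{prop:reg}
If $\Phi\in\M_\delta$ and $\dW\in L^2$, then $\Phi\in W^{4,2}$.
\end{proposition}

\begin{bfproof}
In Steps 1 and 2 we work on a small disk $B$ around an arbitrary point, in positive conformal coordinates $(x,y)$. Operators and $\lambda$ refer there to the Euclidean metric, and $\nabla^\perp=(-\partial_y,\partial_x)$. Identify $\R^3$ with the imaginary quaternions, so that $ab=a\times b-\langle a,b\rangle$. Then
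\[
N\Phi_x=-\Phi_xN=\Phi_y,\qquad \Phi_yN=\Phi_x,\qquad N^2=-1,\qquad
\Phi_i\Phi_j+\Phi_j\Phi_i=-2\e^{2\lambda}\delta_{ij}.
\]
For a quaternion-valued $Z\in L^{4/3}$ put $\{\Phi,Z\}=\partial_y(\Phi_xZ)-\partial_x(\Phi_yZ)$.

\smallskip
\textit{Step 1: a conservation law.}
For real $k\in L^2$ let
\[
w[k]=\nabla(kN)-k(2\nabla N+h\nabla\Phi)\in W^{-1,2}+L^1 .
\]
Such distributions can be multiplied by functions in $W^{1,2}\cap L^\infty$. We claim that
\begin{equation}\label{eq:quat}
\Phi_x\,w_1[k]+\Phi_y\,w_2[k]=\{\Phi,k\}.
\end{equation}
Both sides are continuous in $k\in L^2$, so we may take $k$ smooth. By the Weingarten equation,
\[
w_i[k]=N\partial_ik+k\,\e^{-2\lambda}\sum_j\langle A^\circ_{ij},N\rangle\Phi_j .
\]
The first term contributes $\Phi_xk_y-\Phi_yk_x=\{\Phi,k\}$ to \eqref{eq:quat}. The second contributes nothing, because $A^\circ$ is symmetric and tracefree. This proves the claim.

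By \eqref{eq:div}, $\divop w[h]\in L^2$. Choose $P\in W^{2,2}$ with $\Delta P=\divop w[h]$. Then $w[h]=\nabla P+\nabla^\perp L$ for an $\R^3$-valued distribution $L$. As $\nabla L\in W^{-1,2}+L^1\subset W^{-1,4/3}$, we have $L\in L^{4/3}$ after shrinking $B$.

The identity $\Phi_xL_y-\Phi_yL_x=\{\Phi,L\}$ holds for the mollifications of $\Phi$. It passes to the limit because their gradients converge in $W^{1,2}$ and boundedly almost everywhere. Hence \eqref{eq:quat} with $k=h$ gives
\[
\{\Phi,Z\}=\Phi_xP_x+\Phi_yP_y\in L^2,\qquad\text{where } Z=h+L\in L^{4/3}.
\]
Note that $h$ is the real part of $Z$.

\smallskip
\textit{Step 2: $h\in L^4$.}
Choose $Y\in W^{2,2}$ with $\Delta Y=\{\Phi,Z\}$. Then $(\nabla\Phi)Z+\nabla^\perp Y$ is curl-free, so it equals $\nabla G$ for some $G\in W^{1,4/3}\subset L^4$. Since $\nabla Y\in L^4$, it suffices to show that $\nabla G\in L^4_{\rm loc}$.

From $\Phi_y=N\Phi_x$ we get $G_y-NG_x\in L^4$, and hence also $G_x+NG_y\in L^4$. Both properties survive multiplication of $G$ by a cutoff function, so we may assume $G\in W_0^{1,4/3}(B)$. They imply
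\begin{equation}\label{eq:G}
\Delta G-JG\in W^{-1,4},\qquad\text{where } JG=\partial_y(NG_x)-\partial_x(NG_y).
\end{equation}
For $\phi\in C_c^\infty(B)$ we have $J\phi=N_y\phi_x-N_x\phi_y=\partial_x(N_y\phi)-\partial_y(N_x\phi)$. We use the embedding $W_0^{1,4/3}\subset L^4$ and its dual $L^{4/3}\subset W^{-1,4}$. With H\"older's inequality they give
\[
\|J\phi\|_{W^{-1,p}}\le C\|\nabla N\|_{L^2(B)}\|\nabla\phi\|_{L^p}\qquad\text{for } p=4\text{ and }p=\tfrac43,
\]
from the first and the second expression respectively. The constant and the norm of $\Delta^{-1}:W^{-1,p}\to W_0^{1,p}$ are scale invariant. So if $B$ was chosen small enough, $\Delta-J:W_0^{1,p}\to W^{-1,p}$ is bijective for both exponents. Surjectivity for $p=4$, injectivity for $p=\frac43$ and \eqref{eq:G} yield $G\in W^{1,4}$.

\smallskip
\textit{Step 3: conclusion.}
On $S^2$ we have $\Delta\Phi=|d\Phi|^2H$ and $\Delta H=\e^{2\lambda}\dW+\divop\Rm_2$. Using these equations alternately,
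\begin{align*}
H\in L^4&\Rightarrow\Phi\in W^{2,4}\Rightarrow H\in W^{1,2}\Rightarrow\Phi\in W^{2,8}\Rightarrow H\in W^{1,4}\\
&\Rightarrow\Phi\in W^{3,4}\Rightarrow H\in W^{2,2}\Rightarrow\Phi\in W^{4,2}.\qedhere
\end{align*}
\end{bfproof}

\subsection{Quantitative Part}

\begin{bfproof}[Proof of Theorem \ref{thm:ell}]
Let $rI+z$ be the $L^2$-projection of $\Phi$ onto $\R I\oplus\R^3$. Then $|r-1|\le C\delta$. Replacing $\Phi$ by $(\Phi-z)/r\in\M_{C\delta}$, we may assume that
\[
\Phi=I+u,\qquad u=fI+dI(X),\qquad \int u=0,\qquad \int f=0,
\]
with a function $f$ and a vector field $X$. By Proposition \ref{prop:reg}, $u\in W^{4,2}$. All nonlinear terms below are bounded by a multiple of
\[
Q=|du|^2+|\nabla^2u|^2+|\nabla^2u|^3+|\nabla^2u||\nabla^3u|,
\]
and $\|Q\|_{L^2}\le C\delta\|u\|_4$ by Lemma \ref{lem:prod} and \eqref{eq:sob}. Put $m=D+\delta\|u\|_4$. It is enough to prove $\|u\|_4\le Cm$, since the term $\delta\|u\|_4$ can then be absorbed.

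\smallskip
\textit{Step 1: reduction to the $L^2$-norm.}
Subtract from \eqref{eq:struct} the same formula for $I$, whose Willmore operator vanishes. This gives
\[
|\Delta^2u|\le C\big(|\dW|+Q+|du|+|\nabla^2u|+|\nabla^3u|\big).
\]
So $\|u\|_4\le C(m+\|u\|_3)$, and by interpolation $\|u\|_4\le C(m+\|u\|_0)$.

\smallskip
\textit{Step 2: the tangential part.}
We have $g=(1+2f)g_{S^2}+\mathcal L_Xg_{S^2}+O(Q)$. Thus conformality gives $\K X=O(Q)$ and $\e^{2\lambda}=1+2f+\divop X+O(Q)$. From $\int u=0$ and an integration by parts,
\[
\int fI=-\int dI(X)=\int I\divop X .
\]
Therefore \eqref{eq:bal} says that $3\int dI(X)=\int O(Q)$ and $\int dI(X)\times I=0$. Lemma \ref{lem:gauge} for $\Lambda_I$ now gives $\|X\|_0\le Cm$, and hence also $|\int fI|\le Cm$.

\smallskip
\textit{Step 3: the normal part.}
The Hessian of $I$ is a multiple of $g_{S^2}$, so
\begin{equation}\label{eq:A0}
|A^\circ|\le C|\nabla^2(\Phi-I)|.
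\end{equation}
By \eqref{eq:W} it follows that $|\Delta h|\le C(|\dW|+Q)$, whence $\|h-\bar h\|_0\le Cm$.

On the other hand, $h=\frac12g^{ij}\langle\nabla^2_{ij}\Phi,N\rangle$ is linear in $\nabla^2\Phi$ with coefficients $F(\cdot,d\Phi)$. Taylor's formula at $I$ and the first variation of the mean curvature give
\[
2h=-2+(\Delta+2)f+O(Q).
\]
Since $(\Delta+2)f$ has mean zero, $\|(\Delta+2)f\|_0\le Cm$. The kernel of $\Delta+2$ is spanned by the components of $I$, so Step 2 yields $\|f\|_0\le Cm$.

Altogether $\|u\|_4\le Cm$, and so $\|u\|_4\le CD$. With \eqref{eq:A0} this implies \eqref{eq:ell}.
\end{bfproof}

\section{The Flow}

By a \emph{flow in $\M_\delta$} we mean a locally integrable map $\Phi$ on $(0,T)\times S^2$ such that $\Phi(t)\in\M_\delta$ for a.e.\ $t$, $D\in L^2(0,\tau)$ for $\tau<T$, and $\partial_t\Phi=-\dW+d\Phi(U)$ for some locally integrable $U$. The weak solutions of Definition \ref{def:class} are of this kind.

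\begin{lemma}\label{lem:vel}
For a flow in $\M_\delta$ we have $U=U_\Phi$ for a.e.\ $t$; in particular \eqref{eq:conf} holds. Moreover $\|\partial_t\Phi\|_{L^{4/3}}\le CD$.
\end{lemma}

\begin{bfproof}
By the equation, $t\mapsto\Phi(t)\in L^1$ is locally absolutely continuous and a.e.\ differentiable. By Theorem \ref{thm:ell} it is locally integrable with values in $W^{4,2}\subset C^2$. Thus for a.e.\ $t$ (take a Lebesgue point) there are $t_j\to t$ such that $\Phi(t_j)\in\M_\delta$ and
\[
\Psi_j=\frac{\Phi(t_j)+\Phi(t)}2\to\Phi(t)\ \text{ in }C^2,\qquad
v_j=\frac{\Phi(t_j)-\Phi(t)}{t_j-t}\to-\dW+d\Phi(U)\ \text{ in }L^1 .
\]
The difference quotients of $g$ are $d\Psi_j\otimes dv_j+dv_j\otimes d\Psi_j$. An integration by parts shows that they converge, against $C^1$ test tensors, to the usual first variation
\[
\dot g=\mathcal L_Ug+2\langle A,\dW\rangle .
\]
Its tracefree part is $\e^{2\lambda}\K U+2\langle A^\circ,\dW\rangle$, and half its trace is $\divop(\e^{2\lambda}U)+\langle\Delta\Phi,\dW\rangle$.

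The gauge conditions can be written as $g^\circ=0$, $\int I\operatorname{tr}g=0$ and $\int\Phi\times I=0$. They are linear in $(g,\Phi)$, so they hold for $(\dot g,\partial_t\Phi)$. This says exactly that $U$ solves \eqref{eq:U}. Hence $U-U_\Phi$ is smooth by ellipticity of $\K$, and it vanishes by Lemma \ref{lem:gauge}. The last claim follows from \eqref{eq:Uest}.
\end{bfproof}

\begin{proposition}\label{prop:stab}
Flows in $\M_\delta$ belong to $C([0,T),W^{1,2})$, and any two of them satisfy
\[
\|\Phi(t)-\Psi(t)\|_1^2\le\|\Phi(0)-\Psi(0)\|_1^2\,
\exp\Big(C\int_0^t\big(1+D_\Phi^2+D_\Psi^2\big)\Big).
\]
\end{proposition}

\begin{bfproof}
Let $\tau<T$. By \eqref{eq:ell} and Lemma \ref{lem:vel}, both flows lie in $L^2((0,\tau),W^{3,2})$ and have time derivative in $L^2((0,\tau),W^{-1,2})$. So they are continuous in $W^{1,2}$, and $v=\Phi-\Psi$ satisfies
\begin{equation}\label{eq:diff}
\frac12\frac d{dt}\|v\|_1^2
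=\int\big\langle-(\dW_\Phi-\dW_\Psi)+dv(U_\Psi)+d\Phi(U_\Phi-U_\Psi),\ v-\Delta v\big\rangle .
\end{equation}
Fix $t$ and put
\[
\kappa^2=\|d\Phi\|_3+\|d\Psi\|_3\ge c,\qquad
\alpha=\kappa^2\|v\|_1,\qquad \beta=\alpha+\|v\|_3,\qquad \gamma=\alpha^{1/4}\beta^{3/4}.
\]
Then $\alpha\le\gamma\le\beta$, and by interpolation
\begin{equation}\label{eq:v}
\|v\|_s\le\kappa^{s-3}\gamma\qquad\text{for }1\le s\le\tfrac52 .
\end{equation}
We shall bound \eqref{eq:diff} by $-c\beta^2+C\beta\gamma$. By Young's inequality this is at most $C\alpha^2=C\kappa^4\|v\|_1^2$, and then \eqref{eq:ell} and Gronwall's lemma finish the proof.

The coefficients that occur are controlled by
\[
\rho_1=1+|\nabla^2\Phi|+|\nabla^2\Psi|,\qquad
\rho_j=\rho_1\rho_{j-1}+|\nabla^{j+1}\Phi|+|\nabla^{j+1}\Psi|\quad(j=2,3).
\]
Since $\|d\Phi\|_1+\|d\Psi\|_1\le C$, interpolation and \eqref{eq:sob} give
\begin{equation}\label{eq:rho}
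\|\rho_1\|_{L^\infty}\le C\kappa,\qquad
\|\rho_j\|_{L^2}\le C\kappa^{j-1}\ \ (j\le3),\qquad
\|\rho_j\|_{L^4}\le C\kappa^{j-1/2}\ \ (j\le2).
\end{equation}
Below we use \eqref{eq:v}, \eqref{eq:rho}, H\"older's inequality and $W^{1/2,2}\subset L^4$ without comment.

\smallskip
\textit{First term.}
By \eqref{eq:struct},
\begin{equation}\label{eq:Wdiff}
\dW_\Phi-\dW_\Psi=\divop(a_\Phi\nabla\Delta v)+Z,\qquad
|Z|\le C\big(\rho_1|\nabla^3v|+\rho_2|\nabla^2v|+\rho_3|dv|\big).
\end{equation}
Hence
\[
\|Z\|_{L^{4/3}}\le C\big(\kappa^{1/2}\|v\|_3+\kappa\|v\|_{5/2}+\kappa^2\|v\|_{3/2}\big)\le C\kappa^{1/2}\beta .
\]
After an integration by parts, the first term of \eqref{eq:diff} is at most
\[
-c\|v\|_3^2+C\|v\|_1^2+C\|Z\|_{L^{4/3}}\|v\|_{5/2}\le-c\beta^2+C\beta\gamma .
\]

\textit{Second term.}
By \eqref{eq:Uest}, $\|U_\Psi\|_{L^4}\le C\kappa^{5/2}$. So this term is at most $C\kappa^{5/2}\|v\|_{3/2}\|v\|_2\le C\gamma^2$.

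\smallskip
\textit{Third term.}
Multiplying \eqref{eq:Wdiff} by $b_\Phi$ we find $b_\Phi\dW_\Phi-b_\Psi\dW_\Psi=\divop S+Z'$, where $S=a_\Phi b_\Phi\nabla\Delta v$ and
\[
|Z'|\le C\big(\rho_2|\nabla^3v|+\rho_1|Z|+\rho_3|\nabla^2v|+\rho_1\rho_3|dv|\big).
\]
Thus $\|S\|_{L^2}\le C\kappa\beta$ and $\|Z'\|_{L^{4/3}}\le C\kappa^{3/2}\beta$. By \eqref{eq:U},
\[
\Lambda_\Phi(U_\Phi-U_\Psi)=\big[\Pi\divop S-(\Lambda_\Phi-\Lambda_\Psi)U_\Psi\big]+\Pi Z',
\]
and $|(\Lambda_\Phi-\Lambda_\Psi)U_\Psi|\le C\kappa\beta$ by \eqref{eq:Ldiff}. Apply Lemma \ref{lem:gauge} with $(k,p)=(-1,2)$ to the bracket and with $(k,p)=(0,4/3)$ to $\Pi Z'$. We obtain
\[
U_\Phi-U_\Psi=U'+U'',\qquad \|U'\|_{L^2}\le C\kappa\beta,\qquad \|U''\|_{L^4}\le C\kappa^{3/2}\beta .
\]
The field $U'$ contributes at most $C\kappa\beta\|v\|_2\le C\beta\gamma$ to \eqref{eq:diff}. For $U''$, recall that the Laplacian of a conformal immersion is normal. Therefore
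\[
\langle d\Phi,v-\Delta v\rangle=\langle d\Phi,v\rangle+\langle dv,\Delta\Psi\rangle,
\]
and this has $L^{4/3}$-norm at most $C\|v\|_{3/2}\le C\kappa^{-3/2}\gamma$. So $U''$ also contributes at most $C\beta\gamma$.
\end{bfproof}

\begin{proposition}\label{prop:smooth}
A smooth flow in $\M_\delta$ on $[0,T)$ satisfies
\[
\|\Delta^k\Phi(t)\|_{L^2}^2\le C_k(1+1/t)^{k-1}\qquad\text{for all }k\ge2 .
\]
Each space-time derivative of $\Phi$ of positive order is bounded on $[\tau,T)\times S^2$ by a constant depending only on its order and on $\tau>0$.
\end{proposition}

\begin{bfproof}
Constants may now depend on $k$. Put
\[
E_k=\|\Delta^k\Phi\|_{L^2}^2,\qquad \kappa^{2k}=\|d\Phi\|_{2k+1},\qquad \mu=\|d\Phi\|_{3/2}.
\]
Then $\kappa,\mu\ge c$, the quantity $E_{k+1}$ is comparable to $\kappa^{4k}$, and $\|d\Phi\|_{1+s}\le C\kappa^s$ for $0\le s\le2k$. By Lemma \ref{lem:prod} and \eqref{eq:struct},
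\[
\|\Rm_{2k+1}\|_{L^2}\le C\mu\kappa^{2k-1/2},\qquad
\Delta^{k-1}\dW=a\Delta^{k+1}\Phi+\Rm_{2k+1}.
\]
Next we claim that
\[
\|U\|_s\le C\mu\kappa^{s+3/2}\qquad\text{for }\tfrac12\le s\le2k-2 .
\]
For $s=\frac12$ this is \eqref{eq:Uest}, since $D\le C\|d\Phi\|_3\le C\kappa^2$. For $s=2k-2$ it follows from Lemma \ref{lem:gauge}, because $b_\Phi\dW=\Rm_4$ and its derivatives up to order $2k-3$ are of the form $\Rm_{2k+1}$. Interpolation gives the remaining values of $s$.

For $i\ge1$ and $i+j\le2k-2$ we deduce $\|\nabla^id\Phi\|_{L^4}\|\nabla^jU\|_{L^4}\le C\mu\kappa^{i+j+3/2}$. As $d\Phi$ is bounded, Leibniz's rule gives $\|d\Phi(U)\|_{2k-2}\le C\mu\kappa^{2k-1/2}$. Therefore
\begin{equation}\label{eq:Ek}
E_k'=2\int\langle\Delta^{k+1}\Phi,\Delta^{k-1}\partial_t\Phi\rangle
\le-2c\kappa^{4k}+C\mu\kappa^{4k-1/2}
\le-c\kappa^{4k}+C\mu^{8k}.
\end{equation}

Let first $k=2$. Interpolation for $d\Phi-dI$ gives $\mu\le C+C\delta^{7/8}\kappa^{1/2}$. So for small $\delta$ the last term of \eqref{eq:Ek} is absorbed, up to a constant. Since $E_k\le C\kappa^{4k-4}$, we obtain
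\begin{equation}\label{eq:ode}
E_k'+cE_k^{k/(k-1)}\le C(1+1/t)^k
\end{equation}
for $k=2$. For large $M$, the function $M(1+1/t)^{k-1}$ is a strict supersolution of \eqref{eq:ode} and is infinite at $t=0$. Hence it bounds $E_k$.

For $k>2$ we now have $\mu^8\le C\|d\Phi\|_3^2\le CE_2\le C(1+1/t)$. So \eqref{eq:Ek} gives \eqref{eq:ode} again, with no further condition on $\delta$, and the same comparison applies. The time derivatives are bounded inductively by differentiating \eqref{eq:flow} and \eqref{eq:U} in $t$ and using Lemma \ref{lem:gauge}.
\end{bfproof}

Fix $\delta_0>0$ so that all the preceding results hold with $\delta=\delta_0$.

\begin{proposition}\label{prop:global}
Let $\eta>0$ be small enough, and let $\Phi_0\in\M_{\delta_0}$ be smooth with $\|\Phi_0-I\|_2\le\eta$. Then there is a smooth flow in $\M_{\delta_0}$ on $[0,\infty)$ starting at $\Phi_0$. Its energy is nonincreasing, and for all $t\ge0$
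\begin{equation}\label{eq:global}
\int_0^\infty D^2\le C\eta^2,\qquad
\int_t^\infty\|\partial_t\Phi\|_{L^1}\le C\eta\,\e^{-ct},\qquad
\Phi(t)\in\M_{C\eta^{1/8}} .
\end{equation}
\end{proposition}

\begin{bfproof}
\textit{Step 1: short time.}
Let $\Psi_0\in\M_{\delta_0/2}$ be smooth. Let $\Psi_t$ be its evolution from Theorem \ref{thm:short}, with metrics $g_t$. We restore conformality by \textsc{Moser}'s trick \cite{Mos}. By Theorem \ref{thm:RR} there are vector fields $X_t$ such that $\partial_tg_t+\mathcal L_{X_t}g_t$ is pointwise a multiple of $g_t$. They depend smoothly on $t$ if we choose the solution of least $L^2(g_t)$-norm. If $\phi_t$ is their flow, $\partial_t(\phi_t^\star g_t)$ is pointwise a multiple of $\phi_t^\star g_t$. So $\Psi_t\circ\phi_t$ is conformal.

Consider the integrals \eqref{eq:bal} for $\Psi_t\circ\phi_t\circ\psi$ as functions of $t$ and $\psi\in\Aut(S^2)$. Their differential in $\psi$ at $(0,\mathrm{id})$ is, up to a sign in three components, the restriction of $\Lambda_{\Psi_0}$ to $\ker\K$. This is an isomorphism onto $\R^6$ by Lemma \ref{lem:gauge}. The implicit function theorem gives a smooth path $\psi_t$ with $\psi_0=\mathrm{id}$ along which the integrals vanish. For a short time, $\Psi_t\circ\phi_t\circ\psi_t$ is then a smooth flow in $\M_{\delta_0}$.

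\smallskip
\textit{Step 2: length of the trajectory.}
By Step 1 and Proposition \ref{prop:stab}, there is a maximal smooth flow in $\M_{\delta_0}$ starting at $\Phi_0$. Let $[0,T)$ be its interval. By \eqref{eq:A0}, $\W_0(\Phi_0)\le C\eta^2$. By \eqref{eq:ell},
\[
-\frac d{dt}\W_0=\int|\dW|^2\,d\sigma_g\ge cD^2,\qquad D\ge c\sqrt{\W_0}.
\]
Thus $\int_0^TD^2\le C\eta^2$, the energy decays exponentially, and $D\le-C\frac d{dt}\sqrt{\W_0}$ as long as $\W_0>0$. If the energy reaches $0$, then $D=0$ from that time on. With Lemma \ref{lem:vel} we conclude that
\[
\int_t^T\|\partial_t\Phi\|_{L^1}\le C\int_t^TD\le C\sqrt{\W_0(\Phi(t))}\le C\eta\,\e^{-ct}.
\]
In particular $\|\Phi(t)-I\|_{L^1}\le C\eta$. Lemma \ref{lem:trap} gives $\Phi(t)\in\M_{C\eta^{1/8}}$, which lies in $\M_{\delta_0/2}$ for small $\eta$.

\smallskip
\textit{Step 3: $T=\infty$.}
Otherwise, by Proposition \ref{prop:smooth}, $\Phi$ extends smoothly to $t=T$, with $\Phi(T)\in\M_{\delta_0/2}$. Step 1 restarts the flow there. The two pieces join smoothly, since \eqref{eq:flow} and \eqref{eq:U} determine all time derivatives at $T$ from $\Phi(T)$. This contradicts maximality.
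\end{bfproof}

\begin{bfproof}[Proof of Theorem \ref{thm:main}]
Constants may now depend on $C_*$.

\smallskip
\textit{Uniqueness.} Part (ii) is contained in Proposition \ref{prop:stab}.

\smallskip
\textit{Existence and regularity.}
For $\Psi\in\mathscr D^\varepsilon$, the barycenter condition and \eqref{eq:bal} give $4\pi\bar\Psi=-\int(\Psi-I-\bar\Psi)\,d\sigma_g$. So \eqref{eq:data} implies $\|\Psi-I\|_2\le\eta:=C\sqrt\varepsilon$. In particular $\mathscr D^\varepsilon$ is bounded, and there are $\Phi_{0,j}\in\mathscr D^\varepsilon$ converging to $\Phi_0$ weakly in $W^{2,2}$ and strongly in $W^{1,2}$. It follows that $\Phi_0\in\M_{\delta_0}$ and $\|\Phi_0-I\|_2\le\eta$.

Let $\Phi_j$ be the flows of Proposition \ref{prop:global} starting at $\Phi_{0,j}$. By Proposition \ref{prop:stab} they converge in $C([0,\tau],W^{1,2})$, for every $\tau$, to a map $\Phi$ with $\Phi(0)=\Phi_0$. By Proposition \ref{prop:smooth} the convergence is smooth on compact subsets of $(0,\infty)\times S^2$. Hence $\Phi$ is a smooth solution of \eqref{eq:flow} and \eqref{eq:conf} for $t>0$, and it satisfies $\W_0\le\varepsilon$ and \eqref{eq:global}. By Lemma \ref{lem:factor}, $\Phi\in\mathscr W^{\varepsilon,\delta}_{[0,\infty)}$ as soon as $C\eta^{1/8}\le\delta$.

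If $\Phi_0$ is smooth, uniqueness shows that $\Phi$ is the flow of Proposition \ref{prop:global} starting at $\Phi_0$. It is then smooth up to $t=0$.

\smallskip
\textit{Convergence.}
By \eqref{eq:global}, $\Phi(t)$ converges exponentially in $L^1$ to a map $\Phi_\infty$ with $\|\Phi_\infty-I\|_{L^1}\le C\eta$. Interpolation with the bounds of Proposition \ref{prop:smooth} gives exponential convergence in every $C^k$. Since $D\in L^2(0,\infty)$, the limit has $\dW=0$. By Theorem \ref{thm:ell}, $\Phi_\infty=rI+z$, and the $L^1$-bound gives $|r-1|+|z|\le C\sqrt\varepsilon$.
\end{bfproof}

\appendix
\section{The Radius of the Limit Sphere}\label{app}

We start from the first variation of area, as in the area estimate of \cite[Theorem 5.2]{KS1}, and keep track of the sign. In this appendix $A^\circ$ is scalar-valued, and all derivatives, norms and integrals refer to $g$. We use the inequality of \textsc{Michael} and \textsc{Simon} \cite{MiS}: on a closed immersed surface,
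\[
\int\phi^2\le C\Big(\int|\nabla\phi|+|h||\phi|\Big)^2
\]
for all smooth $\phi$, with an absolute constant $C$.

\begin{bfproof}[Proof of Proposition \ref{prop:radius}]
Let $t>0$. The Codazzi equation $\nabla h=\divop A^\circ$ and the integrated Simons identity give
\begin{equation}\label{eq:simons}
|\nabla h|^2\le2|\nabla A^\circ|^2,\qquad
\Theta:=\int\big(|\nabla A^\circ|^2+2h^2|A^\circ|^2\big)=\int\big(2|\nabla h|^2+|A^\circ|^4\big).
\end{equation}
Hence the area $\mathcal A$ of $\Phi(t)$ satisfies
\[
\mathcal A'=2\int h\big(\Delta h+|A^\circ|^2h\big)=\int\big(|A^\circ|^4-|\nabla A^\circ|^2\big).
\]
The Michael--Simon inequality for $\phi=|A^\circ|^2$ and the Cauchy--Schwarz inequality yield $\int|A^\circ|^4\le C\varepsilon\Theta$. By \eqref{eq:simons} we then have $\Theta\le4\int|\nabla A^\circ|^2+C\varepsilon\Theta$. For small $\varepsilon$ it follows that
\[
\mathcal A'\le-\tfrac16\Theta\le-\int|A^\circ|^4 .
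\]
Now $\mathcal A(t)\to4\pi$ as $t\to0$, by continuity in $W^{1,2}$, and $\mathcal A(t)\to4\pi r^2$ as $t\to\infty$. So $r<1$ unless $A^\circ$ vanishes for all $t>0$. In that case the flow is stationary by Lemma \ref{lem:vel}, and $\Phi_0=rI+z$. Since $\Phi_0$ has area $4\pi$ and barycenter $0$, it equals $I$.
\end{bfproof}

\noindent\textbf{Keywords} Willmore flow, conformal gauge, weak solutions, uniqueness, Wente's inequality.

\end{document}
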